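# Synchronization of asymmetrically coupled sporadic maps, uniformly in the length of the chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an open chain of sporadic maps $x+cx^z$ mod 1, $z\ge2$, synchronizes completely with a probability that stays bounded away from zero in the thermodynamic limit. This holds for every asymmetric diffusive coupling when $c$ is small enough, and under an explicit condition of strong asymmetry for every $c\le1$. If the forward coupling exceeds an explicit threshold and the backward coupling tends to zero, the probability tends to one, uniformly in the length. The synchronized region grows at least linearly in time, also in the half-infinite chain. On the synchronizing set of a finite chain the Lyapunov exponent is exactly zero, and the growth of tangent vectors obeys a Mittag-Leffler law.

---

An extended system can be disordered in time and still be ordered in space. Whether such order survives as the system becomes large is a basic question for open flows, reacting media and neural networks. Coupled map lattices are the simplest setting in which to ask it [1,2].

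In this letter we consider a chain of $N$ sites, $2\le N\le\infty$, evolving as

$$x_j(n+1)=\sum_i A_{ji}\,f(x_i(n)).\tag{1}$$

The matrix $A$ is tridiagonal, with

$$A_{j,j-1}=a,\qquad A_{j,j+1}=b,\qquad \sum_iA_{ji}=1 .\tag{2}$$

Thus the boundaries are open, and the diagonal entry in the bulk is $r=1-a-b$. We assume that the coupling is diffusive, that is $a>0$, $0\le b\le a$ and $r\ge0$, and we put $q=b/a$.

The chain has the uniform solutions $x_j(n)=f^n(u)$. If $\lambda_0$ is the Lyapunov exponent of $f$, their nonuniform modes have multipliers [3]

$$e^{\lambda_0}\big[r+2\sqrt{ab}\,\cos(\pi m/N)\big],\qquad m=1,\dots,N-1.\tag{3}$$

Asymmetry can make all these modes stable for every $N$. For a chaotic map, however, small errors can be amplified exponentially as they travel downstream. The observed coherence length $l_{\rm c}$ is then only logarithmic in the precision [3–5].

Cecconi, Crisanti, Falcioni and Vulpiani [6] took instead

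$$f(x)=x+cx^z \mod 1,\qquad z\ge2,\tag{4}$$

which is sporadic and has $\lambda_0=0$ [7]. Their couplings $\gamma_1,\gamma_2$ are our $a,b$. In simulations with $a=0.7$, $b\le0.2$ and typically $N=200$, the chain was completely synchronized for a fraction $\tau\simeq1$ of the time, and its Lyapunov exponent $\lambda$ was too small to be resolved. They concluded that synchronization persists in the thermodynamic limit.

To our knowledge this conclusion has remained numerical. For smooth systems of fixed dimension, negative transverse exponents give a basin of positive measure [8], with no control on its dependence on $N$. Sharp synchronization thresholds are known for two coupled piecewise linear maps [9–11]. Ref. [11] identifies the proliferation of discontinuities as the main obstacle for longer chains. The results for large systems in [12,13] concern weak coupling and statistical properties, and the numerical study [14] treats two maps of type (4) with $z<2$. We shall prove synchronization with constants independent of $N$, starting from configurations that are arbitrary on all but a bounded number of sites.

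Throughout, $0<c\le1$ and $x_j\in[0,1)$. Probabilities refer to independent uniform initial values, and site indices are understood not to exceed $N$. The map (4) has one discontinuity $d$, given by $d+cd^z=1$, and

$$d>1-c,\qquad d\ge(\sqrt5-1)/2 .$$

We say that an orbit *locks at speed $v$* if there is a point $u$ such that

$$|x_j(n)-f^n(u)|\le Ce^{-\eta n}\qquad\text{for all } n\ge0,\quad j\le 1+vn .\tag{5}$$

At any fixed tolerance, (5) gives $l_{\rm c}(n)\ge\min(N,vn)$ after a time depending only on $C$, $\eta$ and the tolerance. A finite chain is therefore completely synchronized from time $N/v+O(1)$ onwards, and $\tau=1$.

Two quantities enter our criterion. The first is

$$M(\theta)=r+a/\theta+b\theta=1-(\theta-1)(a/\theta-b).$$

For the second, let $a_*$ be the smallest nonzero number among $a,b,r$. Choose an integer $T\ge0$ with $(T+1)c\le a_*^T$, and define $\kappa=\kappa_T>1$ by

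$$\sum_{i>T}(2i+1)\kappa^{-i}=1 .\tag{6}$$

The choice $T=0$ is always allowed and gives $\kappa_0=(5+\sqrt{17})/2<4.57$. Moreover $\kappa_T$ decreases to 1 as $T\to\infty$.

The first result says that a synchronized nucleus of fixed size invades a chain of any length.

**Theorem 1.** *Suppose that for some $\theta>1$ and $v>0$*

$$M(\theta)\,\theta^{v}<d,\qquad \kappa\, q^{v}<1 .\tag{7}$$

*For every $\zeta>0$ there are $K$, $\delta\le1/8$, $C$ and $\eta$, all positive and independent of $N\le\infty$, with the following property. Let $x_1(0)=s$, let $x_j(0)=s+y_j$ for $2\le j\le K$ with fixed $|y_j|\le\delta$, and fix the other initial values arbitrarily. Then (5) holds for all $s\in[\delta,1-\delta)$ outside a set of measure at most $\zeta$.*

*In particular, the probability of (5) has a positive lower bound independent of $N$.*

Condition (7) can be met for **every** $a>b$ once $c\le c_0(a,b)$. Indeed, take $1<\theta<a/b$, so that $M(\theta)<1$, and then $v>0$ with $M(\theta)\theta^v<1$. As $c\to0$ we have $d\to1$, and we may let $T\to\infty$. Two explicit cases, valid for all $z\ge2$, are:

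- $c=1$ and $(a,b)=(0.9,0.01)$, with $\theta=5$, $v=0.4$, $T=0$;
- $c\le0.003$ and $(a,b)=(0.7,0.1)$, with $\theta=1.1$, $v=0.5$, $T=2$, for which $\kappa_2<2.5$.

For strong asymmetry no nucleus is needed.

**Theorem 2.** *Let $1-d<a<1$. There is $v>0$ such that for every $\zeta>0$ there are $b_0,C,\eta>0$ with the following property. For $b\le b_0$, every $N\le\infty$ and every choice of $x_2(0),x_3(0),\dots$, the bound (5) holds for all $x_1(0)$ outside a set of measure at most $\zeta$. For $b=0$ almost every orbit locks, with $C$ depending on the orbit.*

The value $a=0.7$ satisfies this hypothesis for all $z\ge2$ and $c\le1$. The next statement needs no further condition on the parameters. Let $U_\delta$ be the tube defined by $\delta\le x_1<1-\delta$ and $|x_j-x_1|\le\delta$ for all $j$.

**Theorem 3.** *For fixed $N<\infty$, the fraction of $U_\delta$ whose orbits converge exponentially to a uniform solution tends to one as $\delta\to0$. If $a>b$, it also tends to one as $N\to\infty$ with $\delta=e^{-\beta N}$, for every $\beta>0$.*

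Finally, let $J_n$ be the Jacobian matrix of $n$ steps of (1), and put $\alpha=1/(z-1)$.

**Theorem 4.** *Let $N<\infty$, and choose the initial condition uniformly in the synchronizing set constructed in any of Theorems 1–3. Then $\lambda=0$ almost surely. For $z>2$, $n^{-\alpha}\ln\|J_n\|$ converges in law to a positive multiple of a Mittag-Leffler variable of index $\alpha$. For $z=2$, $(\ln n/n)\ln\|J_n\|$ converges in probability to a positive constant.*

The difficulty is the feedback from the disordered part of the chain. The front advances while site 1 is near the neutral fixed point, so site 1 must behave like a typical orbit of $f$. But the downstream sites perturb it discontinuously, and could in principle steer it onto an exceptional orbit. We show that they produce $O(\kappa^n)$ discontinuities per site by time $n$, each of which has an effect $O(q^{vn})$ on the initial point of the orbit being followed.

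Several of the tools are familiar. Exponential weights underlie the comoving exponents of [15] and their use in [3,5]. Sets of uniformly typical orbits are standard in Pesin theory and in arguments such as [8]. Discontinuities are counted against expansion in [10,11], and sums over paths for tangent vectors are described in [16]. The main steps here are Lemma 2 and the Proposition below, both uniform in $N$.

We begin with the single map. It satisfies $1\le f'\le1+z$, and $\ln f'$ is Lipschitz on $[0,1)$ with constant $z^2$. Any interval grows under iteration until it contains $d$ in its interior, after which its images eventually cover $[0,1)$. Zweimüller's theory of AFN maps [17], together with [18], therefore gives the following facts.

There is a conservative ergodic infinite invariant measure $\mu$, whose density lies between two positive multiples of $x^{1-z}$. For $\varphi\in L^1(\mu)$ the sums $\sum_{m<n}\varphi\circ f^m$ are $o(n)$ almost everywhere. If $\varphi\ge0$ and $\mu(\varphi)>0$, the Darling–Kac theorem holds for every absolutely continuous initial distribution. It says that these sums, divided by $n^\alpha$ for $z>2$ or by $n/\ln n$ for $z=2$, have limits of the type stated in Theorem 4. Its application to $\varphi=\ln f'\in L^1(\mu)$ is well known [7,19].

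Put $k(y)=1/(d-y)$ for $y<d$ and $k(y)=(1+z)/(y-d)$ for $y>d$. Then $k\ge1/d$, and

$$|f(x)-f(y)|\le k(y)\,|x-y|\qquad\text{for all }x .\tag{8}$$

If $x$ and $y$ lie on different branches, this follows from $|f(x)-f(y)|\le1$. On the first branch it follows from convexity, and on the second from $f'\le1+z$.

Outside any neighbourhood of 0 the function $\ln k$ is $\mu$-integrable. Hence along almost every orbit its time average is $\ln k(0)=\ln(1/d)$, and its $n$th value is $o(n)$. Given $0<\eta\le1/6$ and $\omega>0$, we can therefore choose $H\ge1$ and a compact set $G\subset(0,1)$ of measure greater than $1-\omega$ on which, for all $n$,

$$(f^n)'(g)\le H_n,\qquad |g_n-d|\ge 1/H_n,\qquad \prod_{m<n}k(g_m)\le H_nd^{-n}.\tag{9}$$

Here $g_n=f^n(g)$ and $H_n=He^{\eta n}$. Set

$$\varepsilon_n=\varepsilon e^{-3\eta n},\qquad \xi_n=21H_n\varepsilon_n,$$

with $\varepsilon>0$ so small that

$$z^2\sum_nH_n\xi_n\le\tfrac1{100},\qquad 10\varepsilon<{\rm dist}(G,\{0,1\}).\tag{10}$$

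Every point within $\xi_n$ of $g_n$ then lies on the same side of $d$ as $g_n$. The choices of $G,H,\varepsilon$ depend only on $f,\eta,\omega$.

We now attach to an orbit of the chain a sequence of *phases* $u_n$. Let $F(x)=x+cx^z$ on $[0,\infty)$. Put $\Phi_m(y)=F^{-1}(y)$ if $x_1(m)<d$, and $\Phi_m(y)=F^{-1}(y+1)$ otherwise, and define

$$u_n=\Phi_0\circ\dots\circ\Phi_{n-1}(x_1(n)).$$

The maps $\Phi_m$ are injective and 1-Lipschitz, and $x_1(m)=\Phi_m(f(x_1(m)))$. Hence

$$|u_{n+1}-u_n|\le\Delta_n:=|x_1(n+1)-f(x_1(n))|=b\,|f(x_2(n))-f(x_1(n))| .\tag{11}$$

We say that the orbit *follows $g\in G$ up to time $n$* if $|u_m-g|\le10\varepsilon_m$ for all $m\le n$.

**Lemma 1.** *For $g\in G$ the map $f^n$ is smooth on $[g-10\varepsilon_n,g+10\varepsilon_n]$, and its derivative there is within a factor $e^{1/100}$ of $(f^n)'(g)$. If an orbit follows $g$ up to time $n$, then for $m\le n$*

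$$x_1(m)=f^m(u_m),\qquad |x_1(m)-g_m|\le20H_m\varepsilon_m,$$

*and for $l\le m\le n+1$*

$$\prod_{l\le i<m}k(x_1(i))\le2H_md^{\,l-m}.\tag{12}$$

*Proof.* Let $m\le n$, and suppose that the $l$th image of the interval lies within $20H_l\varepsilon_l$ of $g_l$ for all $l<m$. By (10), $f^m$ is smooth on the interval, with derivative within a factor $e^{1/100}$ of $(f^m)'(g)$. This derivative is at most $2H_m$, so the supposition also holds for $l=m$. Induction gives the first statement.

Next suppose that $x_1(l)=f^l(u_l)$ for $l<m$. Then $x_1(l)$, $g_l$ and $f^l(u_m)$ lie on the same branch for each $l<m$. Thus $\Phi_0\circ\dots\circ\Phi_{m-1}$ sends both $f^m(u_m)$ and $x_1(m)$ to $u_m$, and these two points coincide.

Finally, $k(x_1(i))\le k(g_i)/(1-H_i\xi_i)$. Together with (9), (10) and $k\ge1/d$, this gives (12). ∎

We next count discontinuities. A *line* of initial conditions is a family indexed by $s$ in an interval $I\subset[0,1)$, in which $x_1(0)=s$, $x_j(0)=s+y_j$ for $2\le j\le K$, and the other initial values are fixed.

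**Lemma 2.** *Along a line, for each $(j,m)$ there is a set $\Gamma(j,m)\subset I$ of at most $C_\kappa\kappa^m$ points such that $f(x_j(m))$ is continuous and nondecreasing in $s$ on every interval that avoids $\Gamma(j,m)$. The constant $C_\kappa\ge1$ depends only on $\kappa$.*

*Proof.* Call $(i,l)$ an ancestor of $(j,m)$ if $l<m$ and $(A^{m-l})_{ji}>0$. There are at most $2(m-l)+1$ ancestors at time $l$.

We define the *cuts* of $(j,m)$ by induction on $m$. Remove from $I$ the cuts of all its ancestors. Since $A\ge0$, on each remaining interval $x_j(m)$ is continuous and nondecreasing. If it takes there both values below $d$ and values at least $d$, the first point at which it equals $d$ is a cut of $(j,m)$. Let $\Gamma(j,m)$ consist of the cuts of $(j,m)$ and of its ancestors. This set has the required property, and it remains to count it.

Suppose that $x_i(l)\ge d$ at an ancestor with $m-l\le T$. Then $f(x_i(l))<c$. Every positive entry of $A$ is at least $a_*$, and $f(x)\le\min(1,x+c)$. Along a path of positive entries from $(i,l)$ to $(j,m)$, the value after $t\ge1$ steps is therefore at most $1-a_*^t+tc$. The choice of $T$ gives $x_j(m)\le1-c<d$. Consequently, at a cut of $(j,m)$, all ancestors in the last $T$ steps lie strictly below $d$. By continuity this also holds near the cut.

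Let $X(s)$ be the value at $(j,m)$ obtained by starting from the true configuration at time $\max(m-T,0)$ and iterating (1) with $F$ in place of $f$. We have just shown that $X=x_j(m)$ near every cut of $(j,m)$. On the other hand, $X$ is continuous and nondecreasing on each interval free of cuts of ancestors earlier than $m-T$. Each such interval thus contains at most one cut of $(j,m)$, namely the first point at which $X=d$.

The largest number $c_m$ of cuts of a single site at time $m$ therefore satisfies

$$c_m\le1+\sum_{T<i\le m}(2i+1)\,c_{m-i}.$$

We claim that $c_m\le2\kappa^m$. This is clear for $m\le T$. For $m>T$, induction and (6) bound the sum by $2\kappa^m-2(2m+3)/\kappa\le2\kappa^m-1$. The lemma follows with $C_\kappa=2\sum_{i\ge0}(2i+1)\kappa^{-i}$. ∎

The following statement turns deterministic bounds on the front into bounds on the basin. Let $\sigma$ be the first time $n$ at which ${\rm dist}(u_n,G)>\varepsilon_n$. It is a Borel function of the initial condition, and the synchronizing sets in our theorems are defined by $\sigma=\infty$.

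**Proposition.** *Consider a line and integers $L_n\ge1$ with $L_0\le K$. Suppose that, whenever an orbit of the line follows a point of $G$ up to time $n$,*

$$\Delta_n\le\varepsilon_n-\varepsilon_{n+1},\qquad |x_j(n)-x_1(n)|\le\varepsilon_n\quad\text{for }j\le L_n .\tag{13}$$

*Suppose also that*

$$W:=C_\kappa\sum_{n\ge0}\kappa^n\sum_{L_n<j\le N}q^{j-1}\le\tfrac1{100}.$$

*Then $S=\{s\in I:\sigma=\infty\}$ satisfies*

$$|I\setminus S|\le 3\omega/\eta+60W .\tag{14}$$

*On $S$ the limit $u=\lim u_n$ exists, and $|x_j(n)-f^n(u)|\le\xi_n$ for all $n$ and $j\le L_n$. The image under $u$ of Lebesgue measure on $S$ is absolutely continuous.*

*Proof.* We first show that

$$|u_n-u_m|\le\varepsilon_m-\varepsilon_n\qquad\text{for } m\le n\le\sigma .\tag{15}$$

Assume this up to some $n<\sigma$, and choose $g\in G$ within $\varepsilon_n$ of $u_n$. Then $|u_m-g|\le\varepsilon_m$ for all $m\le n$, so the orbit follows $g$. Now (11) and (13) extend (15) to $n+1$.

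On $S$ the phases therefore converge to a point $u\in G$, which the orbit follows for all time. Lemma 1 and (13) give the stated bound on $x_j(n)-f^n(u)$.

To estimate the measure of $S$, place a mass $q^{j-1}$ at each point of $\Gamma(j,m)$, for every $m$ and every $j>L_m$. By Lemma 2 the resulting measure $\nu$ has total mass at most $W$. Take two parameters $s$ and $s'=s+h$ with $h>0$, and mark the second orbit by primes. We claim that

$$\nu([s,s'])\le h/20\ \text{ and }\ \sigma,\sigma'\ge t\qquad\Longrightarrow\qquad |u_t'-u_t|\ge h/4 .\tag{16}$$

Let $n$ be the smaller of $t$ and the first index with $\varepsilon_n\le h/8$. By (15) it is enough to prove $|u'_n-u_n|\ge h/2$, which is clear if $n=0$. Suppose then that $n\ge1$ and $|u_n'-u_n|<h/2$. Note that $h<8\varepsilon_{n-1}$.

Choose $g\in G$ within $\varepsilon_{n-1}$ of $u_{n-1}$. Both $u_n$ and $u'_n$ lie within $6\varepsilon_{n-1}\le10\varepsilon_n$ of $g$. By (15), both $u_m$ and $u'_m$ lie within $7\varepsilon_m$ of $g$ for $m<n$. So both orbits follow $g$ up to time $n$. Define

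$$D_j(m)=\frac{x'_j(m)-x_j(m)}{(f^m)'(g)},\qquad E_j(m)=\frac{f(x'_j(m))-f(x_j(m))}{(f^{m+1})'(g)},$$

so that $D(m+1)=AE(m)$. For $m<n$ there are two cases.

- If $j\le L_m$, both values lie within $\xi_m$ of $g_m$. Hence $E_j(m)=\beta_j(m)D_j(m)$ with $|\ln\beta_j(m)|\le z^2\xi_m$.
- If $j>L_m$, then $E_j(m)\ge-1$. Moreover $E_j(m)\ge0$ unless $\Gamma(j,m)$ meets $[s,s']$.

Run a Markov chain $j_n=1,j_{n-1},\dots,j_0$ backwards in time, with transition matrix $A$. Stop it the first time that $j_m>L_m$. Iterating the relation $D(m+1)=AE(m)$ gives

$$D_1(n)=\mathbb E[\Pi\,V].$$

Here $\Pi$ is the product of the factors $\beta_{j_m}(m)$, $m<n$, met before stopping, so $|\ln\Pi|\le1/100$. If the chain stops at time $m$, then $V=E_{j_m}(m)$. If it never stops, then $j_0\le L_0\le K$ and $V=D_{j_0}(0)=h$.

The row vector $(q^{j-1})_j$ is invariant under $A$ by detailed balance, and it dominates the unit mass at site 1. Thus $\mathbb P(j_m=j)\le q^{j-1}$. The probability of stopping is therefore at most $W$, and the mean of the negative part of $V$ is at most $\nu([s,s'])$. We obtain

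$$D_1(n)\ge e^{-1/100}(1-W)h-e^{1/100}h/20\ge0.9\,h .$$

By Lemma 1, $u'_n-u_n\ge e^{-1/100}D_1(n)>h/2$. This contradiction proves (16).

Let $B$ be the set of $s$ for which $\nu([s,s+h])>h/20$ for some $h>0$. The Hardy–Littlewood maximal inequality gives $|B|\le60W$. If $\sigma=t$ with $1\le t<\infty$, then by (15) the phase $u_t$ belongs to

$$Q_t=\{y:\ \varepsilon_t<{\rm dist}(y,G)\le2\varepsilon_{t-1}\}\subset(0,1)\setminus G .$$

By (16), the map $u_t$ has a 4-Lipschitz inverse on $\{\sigma=t\}\setminus B$, so this set has measure at most $4|Q_t|$. A point belongs to at most $2+\ln2/(3\eta)\le2/(3\eta)$ of the sets $Q_t$. Since also $|\{\sigma=0\}|\le\omega$, we get

$$|I\setminus S|\le60W+\omega+\frac{8\omega}{3\eta},$$

which implies (14).

Finally, $\nu$ is finite and purely atomic, so $\nu([s,s+h])/h\to0$ as $h\to0$ for almost every $s$. Let $t\to\infty$ in (16). Up to a null set, $S$ is then a countable union of sets on each of which $u$ has a Lipschitz inverse. This proves absolute continuity. ∎

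It remains to verify (13). We use two consequences of (1). For the first, put

$$Z_m=\sup_j\theta^{-j}|x_j(m)-x_1(m)|,\qquad \phi_j=f(x_j(m))-f(x_1(m)).$$

Then $x_j(m+1)-x_1(m+1)=(A\phi)_j-b\phi_2$. Applying (8) for $j\ge2$ gives

$$Z_{m+1}\le k(x_1(m))M(\theta)Z_m+\theta^{-2}\Delta_m,\qquad \Delta_m\le b\,\theta^2k(x_1(m))Z_m .\tag{17}$$

At the last site the estimate only improves, since $\theta^N$ replaces $\theta^{N+1}$.

For the second, put $\psi_j=f(x_{j+1}(m))-f(x_j(m))$ for $1\le j<N$, and $\psi_0=\psi_N=0$. Then

$$x_{j+1}(m+1)-x_j(m+1)=a\psi_{j-1}+r\psi_j+b\psi_{j+1}.\tag{18}$$

In each of the next three proofs we first fix $\eta$. We then take $\omega$ so that $3\omega/\eta$ is as small as desired, which fixes $G$, $H$ and $\varepsilon$. All estimates refer to an orbit that follows some $g\in G$ up to time $n$, and to times $m\le n$.

*Proof of Theorem 1.* By (7) we can choose $\theta_1>\theta$ close to $\theta$, and then $\eta$, so that $R=\theta^{-v}e^{-6\eta}$ satisfies

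$$M(\theta)\le dR,\qquad M(\theta_1)\le R,\qquad \theta_1^{-v}\le R .$$

Put $L_m=\ell+\lfloor vm\rfloor$, where the integer $\ell$ will be large. Given $\ell$, take $K\ge\ell$ and $\delta\le1/8$ with $\max(\theta^{-K},2\delta)\le\theta_1^{-\ell}$. Then $Z_0\le\theta_1^{-\ell}$. Define

$$Y_m=\theta_1^{1-\ell}R^m\prod_{l<m}f'(g_l)e^{z^2\xi_l},$$

so that $\theta_1^{1-\ell-vm}\le Y_m\le2H_m\theta_1^{1-\ell}R^m$. We prove by induction on $m$ that

$$|x_{j+1}(m)-x_j(m)|\le Y_m\theta_1^j\ \ \text{for all }j,\qquad \Delta_l\le2\theta_1^{2-\ell}H_{l+1}R^l\ \ \text{for }l<m.\tag{19}$$

This holds for $m=0$ by the choice of $K$ and $\delta$. Assume it at time $m$. Iterating (17) and using (12), we find

$$Z_m\le2H_m\Big(R^mZ_0+\sum_{l<m}R^{m-l-1}\Delta_l\Big)\le4\theta_1^{2-\ell}(m+1)H_m^2R^{m-1}.$$

For $j\le L_m$ it follows that

$$|x_j(m)-x_1(m)|\le4\theta_1^2R^{-1}H^2\,(\theta/\theta_1)^{\ell}\,(m+1)e^{-4\eta m}.$$

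If $\ell$ is large enough, independently of $m$ and $N$, this is at most $\varepsilon_m$. That is the second half of (13).

The sites $j\le L_m$ now lie within $\xi_m$ of $g_m$, and hence

$$|\psi_j|\le f'(g_m)e^{z^2\xi_m}Y_m\theta_1^j=R^{-1}Y_{m+1}\theta_1^j\qquad\text{for }j<L_m .$$

The same bound holds for $j\ge L_m$, because there $Y_m\theta_1^j\ge1\ge|\psi_j|$. By (18) and $M(\theta_1)\le R$, the first inequality in (19) holds at time $m+1$. The second follows from $\Delta_m\le|\psi_1|$. This completes the induction, and for large $\ell$ the bound on $\Delta_m$ gives the first half of (13).

By (7) we have $q<1$ and

$$W\le\frac{C_\kappa\,q^{\ell-1}}{(1-q)(1-\kappa q^v)},$$

which tends to zero as $\ell\to\infty$. The Proposition gives (5) outside a set of measure $\zeta$. By Fubini's theorem, the probability of (5) is at least $(2\delta)^{K-1}(1-2\delta-\zeta)$ for every $N$. ∎

*Proof of Theorem 2.* Since $1-a<d$, we can choose $\theta>1$, $v>0$ and $\eta$ with $1-a+a/\theta<dR$, where again $R=\theta^{-v}e^{-6\eta}$. Then $M(\theta)+b\le dR$ for all small $b$. As $Z_0\le1$, (17) and (12) give

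$$Z_m\le2H_mR^m,\qquad \Delta_m\le2b\,\theta^2d^{-1}H_{m+1}R^m .$$

The first half of (13) thus holds for small $b$. Choose an integer $\ell\ge0$ with $2H\theta^{-\ell}\le\varepsilon$, and put $K=1$ and $L_m=\max(1,\lfloor vm\rfloor-\ell)$. The bound on $Z_m$ gives the second half of (13).

The integers $L_m$ do not depend on $b$. Taking $T=0$, we have

$$W\le\frac{C_{\kappa_0}}{1-q}\sum_m\kappa_0^m\,q^{L_m},$$

which tends to zero as $b\to0$ by dominated convergence. The Proposition gives the bound on the exceptional set, and (5) for $j=1$. For the other sites $j\le1+vn$ we use

$$|x_j(n)-x_1(n)|\le\theta^{1+vn}Z_n\le2\theta He^{-5\eta n}.$$

The statement for $b=0$ follows by letting $\zeta\to0$. ∎

*Proof of Theorem 3.* Let $\tilde A\ge0$ be the $(N-1)\times(N-1)$ matrix on the right of (18). Its spectral radius is $r+2\sqrt{ab}\cos(\pi/N)<1$. For $\rho$ strictly between this number and 1, the vector $w=\sum_{i\ge0}\rho^{-i}\tilde A^i\mathbf 1$ satisfies $w_j\ge1$ and $\tilde Aw\le\rho w$. Write $\|w\|=\sum_jw_j$.

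Choose $\eta$ with $\rho\le e^{-4\eta}$, and take $K=L_m=N$, so that $W=0$. Suppose that

$$4(1+z)H\,\delta\|w\|\le\varepsilon(1-e^{-3\eta}).\tag{20}$$

We claim that

$$|x_{j+1}(m)-x_j(m)|\le2\delta\rho^mw_j\prod_{l<m}f'(g_l)e^{z^2\xi_l}.$$

This is true for $m=0$. If it holds at time $m$, all sites lie within $4H\delta\|w\|e^{-3\eta m}\le\varepsilon_m$ of $x_1(m)$. They are therefore within $\xi_m$ of $g_m$, and (18) gives the claim at time $m+1$. Since all sites lie on one branch, (20) also gives $\Delta_m\le\varepsilon_m-\varepsilon_{m+1}$.

The Proposition now bounds the exceptional set on each line in $U_\delta$ by $3\omega/\eta$, with $\omega$ arbitrary. For fixed $N$, (20) holds as $\delta\to0$.

If $a>b$, take instead $w_j=\theta^{j-1}$ and $\rho=M(\theta)$, with $1<\theta<\min(a/b,e^\beta)$. Then $\eta$, $H$ and $\varepsilon$ do not depend on $N$, while $e^{-\beta N}\|w\|\to0$. So (20) holds for large $N$. ∎

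*Proof of Theorem 4.* The matrix $J_n$ is a product of the matrices $A\,{\rm diag}(f'(x_j(m)))$. Since $A$ is stochastic, each row sum of $J_n$ lies between $\prod_{m<n}\min_jf'(x_j(m))$ and $\prod_{m<n}\max_jf'(x_j(m))$. All sites approach $f^m(u)$ exponentially fast, so

$$\ln\|J_n\|=\sum_{m<n}\ln f'(f^m(u))+O(1)\qquad(n\to\infty).$$

By the Proposition and Fubini's theorem, $u$ has an absolutely continuous law. The facts recalled above for $\varphi=\ln f'$ give all the assertions. ∎

Three remarks place these results with respect to the simulations of [6].

*a)* Weak asymmetry does not by itself prevent synchronization, by Theorems 1 and 3. The unsynchronized regime of [6] has $a=0.7$ and $b\ge0.35$, where $r<0$ and the coupling is no longer diffusive. By (3), a long chain loses linear stability at $\sqrt a+\sqrt b=\sqrt2$, that is at $b\simeq0.334$.

*b)* On the sets constructed here, synchronization is permanent. The recurrent bursts reported in [6] therefore do not occur on these sets in exact arithmetic. We have not treated persistent noise or round-off.

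*c)* We do not prove that almost every orbit synchronizes when $b>0$. Also, for $c=1$ and $a=0.7$, the statements uniform in $N$ with arbitrary downstream data require $b$ to be small. The rest of the range $b\le0.3$ is covered by Theorem 1 for small $c$, and by Theorems 3 and 4 for all $c\le1$.
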